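# Norm inflation for nonlinear wave equations up to the Lorentz exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove norm inflation at every initial datum for the defocusing wave equation with a conformal or subconformal power, in $H^s$ for all $0\le s<s_{\rm conf}$. This covers the range between the scaling and Lorentz exponents that was left open by Christ–Colliander–Tao and by Forlano–Okamoto. For the nonlinearities $\pm u^k$ with $k\ge3$ and $d\geq 2$, we extend norm inflation with infinite loss of regularity from $s<0$ to $s<\frac{k-2}{2(k-1)}$. For the cubic equation in two dimensions, norm inflation occurs exactly when $s\le\frac14$.

## 1. Introduction

We consider real-valued solutions of
$$\partial_t^2u-\Delta u+F(u)=0\qquad\text{on }\mathcal M=\mathbb R^d\text{ or }\mathbb T^d,\quad d\ge2,\tag{1}$$
where $F$ is a power of degree $p>1$. Write $u[t]=(u(t),\partial_tu(t))$ and $\mathcal H^s=H^s\times H^{s-1}$. The scaling and Lorentz exponents are
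$$s_c=\frac d2-\frac2{p-1},\qquad s_{\rm conf}=\frac{d+1}4-\frac1{p-1}.$$

We say that $\mathrm{NI}(s,\sigma)$ holds at $\mathbf u_0\in\mathcal H^s$ if, for every $\varepsilon>0$, there are $t\in(0,\varepsilon)$ and a solution on $[0,t]$ with smooth compactly supported data such that
$$\|u[0]-\mathbf u_0\|_{\mathcal H^s}<\varepsilon,\qquad\|u(t)\|_{H^\sigma}>\varepsilon^{-1}.$$
*Norm inflation* means $\mathrm{NI}(s,s)$. *Infinite loss of regularity* means $\mathrm{NI}(s,\sigma)$ for every $\sigma\in\mathbb R$.

### Previous results

- **Negative regularity.** For $F=\pm u^k$ and $s<0$, Forlano and Okamoto [FO] proved norm inflation at every datum, extending [CCT, OOT]. Bhimani and Haque [BH] obtained infinite loss of regularity in the same range.
- **Below scaling.** Christ, Colliander and Tao [CCT] proved norm inflation at zero for $0<s<s_c$ when $F$ is sufficiently smooth. Xia [X] treated general data on $\mathbb T^3$. Lebeau [Le] proved a finite loss of regularity in energy-supercritical cases.
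- **The range $\max(s_c,0)\le s<s_{\rm conf}$.** Lindblad and Sogge [LS] proved ill-posedness of the focusing equation by boosting blow-up solutions. For the defocusing equation, the best result I know is norm inflation at zero for $s<\frac12-\frac1p$ [CCT, Corollary 7]. The rest of this range is stated to be open in [CCT, §1.2]; see also [FO, Remark 1.4].
- **Well-posedness.** Let $p\le1+\frac4{d-1}$. Local well-posedness at $s=s_{\rm conf}$ is known for $d=2$, $p>3$; for $d=3$, $p>2$; and for $d\ge4$, $p\ge\frac{(d+1)^2}{(d-1)^2+4}$ [LS, KT]. Tao [T] lowered the last bound. For $d=2$, $p=3$, local well-posedness holds when $s>\frac14$ [LS]; see also [GKO].

### New results

All three theorems hold on both $\mathbb R^d$ and $\mathbb T^d$.

**Theorem 1.** *Let $F(u)=|u|^{p-1}u$ with $1+\frac4{d+1}<p\le1+\frac4{d-1}$, and let $0\le s<s_{\rm conf}$. Then norm inflation holds at every $\mathbf u_0\in\mathcal H^s$.*

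The interval $\max(s_c,0)\le s<s_{\rm conf}$ is nonempty exactly when $1+\frac4{d+1}<p<1+\frac4{d-1}$. Thus Theorem 1 covers the whole open range. Its upper bound on $s$ is optimal wherever well-posedness at $s_{\rm conf}$ is known.

**Theorem 2.** *Let $F(u)=\pm u^k$ with an integer $k\ge3$, and let $s<\frac{k-2}{2(k-1)}$. Then $\mathrm{NI}(s,\sigma)$ holds at every $\mathbf u_0\in\mathcal H^s$, for every $\sigma\in\mathbb R$.*

For $d\ge2$ and $k\ge3$, this extends the main theorem of [FO], and its strengthening in [BH], to positive regularity. No improvement is claimed for $d=1$ or for $F=\pm u^2$.

**Theorem 3.** *Let $d=2$ and $F(u)=\pm u^3$. Then norm inflation holds at every $\mathbf u_0\in\mathcal H^{1/4}$.*

Hence the two-dimensional cubic equation exhibits norm inflation **if and only if $s\le\frac14$**, with infinite loss when $s<\frac14$. The previous range for the defocusing sign was $s<\frac16$.

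The summaries of the well-posedness theory in [CCT, §1] and [T, §1], read literally for $d=2$, would include the endpoint in Theorem 3. They cannot be applied in this way when $d=2$ and $p\le3$. For instance, they would also include $p=\frac73$, $s=0$, which is ill-posed by [CCT, Corollary 7]. At $p=3$, $s=\frac14$, the usual proof would require the false $L^4_tL^\infty_x$ Strichartz estimate.

### Method

For Theorem 1, three oscillating waves interact resonantly and create a fourth. In a boosted frame, the new wave has frequency lower by a factor $N^2$ and occupies a region longer by a factor $N^2$. Two conservation laws keep its amplitude bounded below, uniformly in $N$. The $H^s$ norm therefore grows by a factor $N^{1-2s}$. The boost makes the initial norm small when $s<s_{\rm conf}$.

The resonance is the four-wave mixing configuration of nonlinear optics. We justify the expansion using extra phase variables and approximation by trigonometric polynomials, following Joly, Métivier and Rauch [JMR], with estimates uniform in the boost. The use of boosts comes from [LS].

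Theorems 2 and 3 combine weighted pointwise estimates in the style of John [J] with the high-to-low frequency transfer used in [CCT]. Theorem 3 is an analogue of Lindblad's endpoint counterexample for the quadratic equation in three dimensions [Li].

## 2. Preliminaries

In Theorem 1 the power is energy-subcritical, and "solution" means the unique global solution with $u[\cdot]\in C(\mathbb R;\mathcal H^1)$ [GV]. In Theorems 2 and 3 solutions are smooth. A smooth solution with compactly supported data continues as long as it stays bounded.

**Lemma 4.** *Put $q_0=\frac{2(d+1)}{d-1}$. Let $u,v$ be weak solutions of (1) in a backward light cone $\Gamma$, with the same Cauchy data on its base. Suppose that both are bounded, or that $p\le1+\frac4{d-1}$ and both lie in $L^{q_0}(\Gamma)$. Then $u=v$ in $\Gamma$. The same holds if $F(u)$ is multiplied by a bounded function of $(t,x)$.*

*Proof.* In $\Gamma$, the difference satisfies $w=\Box^{-1}(1_\Gamma aw)$, where $|a|\lesssim|u|^{p-1}+|v|^{p-1}\in L^{(d+1)/2}(\Gamma)$. Strichartz's inequality states that $\|\Box^{-1}G\|_{L^{q_0}}\lesssim\|G\|_{L^{q_0'}}$; see [KT]. Also $\frac1{q_0'}-\frac1{q_0}=\frac2{d+1}$. Split $\Gamma$ into finitely many time slabs on which $a$ has small norm. Hölder's inequality gives $w=0$ on each slab in turn. ∎

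Since $H^1\subset L^{q_0}$, all our solutions have finite speed of propagation. Solutions with disjoint supports can be added.

The next lemma removes the background datum. See [CG] for related constructions with separated bubbles.

**Lemma 5.** *Let $s<1$ and $\sigma\le1$. Suppose that $\mathrm{NI}(s,\sigma)$ holds at zero on $\mathbb R^d$, with data supported in $B(0,\varepsilon)$. Then it holds at every datum, on $\mathbb R^d$ and on $\mathbb T^d$.*

*Proof.* For smooth $g$ and a bump function $\psi$,
$$\|\psi(\cdot/\rho)g\|_{H^s}\lesssim\rho^{d/2-\max(s,0)}\to0\qquad(\rho\to0).$$
So smooth compactly supported data vanishing near the origin are dense in $\mathcal H^s$. It suffices to treat such a datum.

Its solution $v$ exists for a short time, is bounded in $H^1$, and vanishes on a fixed ball about the origin. For small $\varepsilon$, the solution $u$ in the hypothesis is supported in that ball. Then $u+v$ is the required solution. On the torus we also use that the Euclidean and periodic Sobolev norms are equivalent for functions supported in a fixed small ball. ∎

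For $0\le s\le1$ we will use
$$\|g\|_{H^s}\le\|g\|_{L^2}^{1-s}\|g\|_{H^1}^s,\qquad\|g(\cdot+a)-g\|_{L^2}\le2|a|^s\|g\|_{H^s}.\tag{2}$$

**Boosted coordinates.** For $0<T,\delta\le\frac14$, put
$$\tau=\frac tT,\qquad z=\frac{t-x_1}{2\delta T},\qquad y=\frac{x_2}{\sqrt\delta\,T}.$$
Then $dx_1dx_2=2\delta^{3/2}T^2\,dz\,dy$, and
$$\partial_t^2-\partial_1^2-\partial_2^2=(\delta T^2)^{-1}L_\delta,\qquad L_\delta=\delta\partial_\tau^2+\partial_\tau\partial_z-\partial_y^2.\tag{3}$$
The forward light cone is
$$0\le z\le\tau/\delta,\qquad|y|^2\le4z(\tau-\delta z).\tag{4}$$
This remains true in dimension $d$, with $y$ replaced by $(x_2,\dots,x_d)/(\sqrt\delta T)$.

All our data will satisfy $\partial_\tau u=0$, that is, $\partial_tu=-\partial_1u$. For such data, $\|u[0]\|_{\mathcal H^s}\lesssim\|u(0)\|_{H^s}$.

## 3. The four-wave interaction

In this section $F(u)=|u|^{p-1}u$ with $p>1$. Constants are independent of $N,h,\delta$ unless a subscript says otherwise.

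**Proposition 6.** *Let $N$ be a large odd integer and $Z=5N^2$. There are $h\in(0,\frac14]$, a number $0<\ell\le2\pi N^2h$, and a smooth function $f(z,y)$ supported in $0<z<1$, with $|f|+h|\nabla f|\le C$, such that the following holds. For every $0<\delta\le h^2$, the problem*
$$L_\delta U+h^{-1}F(U)=0,\qquad(U,\partial_\tau U)|_{\tau=0}=(f,0),$$
*has a bounded continuous weak solution on $\{0\le\tau\le1,\ z\le Z\}$, and*
$$\int_0^{Z-\ell}|U(1,z+\ell,y)-U(1,z,y)|^2\,dz\ge cN^2\qquad\text{for every }y.\tag{5}$$

### 3.1. The phases

Let $b=\sqrt{1-N^{-2}}$, which is irrational. Define $\phi_j=\omega_j\tau+\xi_jz+\kappa_jy$ by the following table.

| $j$ | $\omega_j$ | $\xi_j$ | $\kappa_j$ |
|---|---|---|---|
| 1 | $9/5$ | $1/5$ | $3/5$ |
| 2 | $1/5$ | $9/5$ | $-3/5$ |
| 3 | $1-b$ | $1+b$ | $-1/N$ |
| 4 | $1+b$ | $1-b$ | $1/N$ |

We have $\omega_j\xi_j=\kappa_j^2$, $\omega_j+\xi_j=2$ and $\phi_4=\phi_1+\phi_2-\phi_3$. The speeds $\nu_j=\omega_j/\xi_j$ satisfy
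$$0<\nu_1,\nu_2,\nu_3\le9,\qquad N^2\le\nu_4\le4N^2.$$

Let $\omega,\xi,\kappa\in\mathbb R^3$ consist of the entries with $j\le3$. They are linearly independent, since three pairwise nonproportional null covectors are independent. For $n\in\mathbb Z^3$, direct calculation gives
$$q(n):=(\omega\cdot n)(\xi\cdot n)-(\kappa\cdot n)^2=4n_1n_2+2n_3(n_1+n_2)+2\Big(\frac{4b}5+\frac3{5N}\Big)(n_1-n_2)n_3.$$
By irrationality, $q(n)=0$ if and only if both $(n_1-n_2)n_3$ and $2n_1n_2+n_3(n_1+n_2)$ vanish. Therefore
$$q(n)=0\iff n\in\mathbb Ze_1\cup\mathbb Ze_2\cup\mathbb Ze_3\cup\mathbb Z(1,1,-1).\tag{6}$$

Let $\theta\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and put $\theta_4=\theta_1+\theta_2-\theta_3$. Any three of the four $\theta_j$ are coordinates on $\mathbb T^3$. Integrals over phase tori use probability measure.

Call a function *antiperiodic* if it changes sign when all its phase variables are shifted by $\pi$. On $\mathbb T^3$, its Fourier modes have $n_1+n_2+n_3$ odd. For these modes, $5N\kappa\cdot n=3N(n_1-n_2)-5n_3$ is odd, so
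$$|\kappa\cdot n|\ge\frac1{5N}.\tag{7}$$

Let $\Pi_jG(\vartheta)$ be the average of $G$ over $\{\theta_j=\vartheta\}$. This is the Fourier projection onto the $j$th line in (6). Let $\partial_\vartheta^{-1}$ denote the antiperiodic primitive on $\mathbb T$.

### 3.2. The profiles

Fix a nonzero $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$. We seek antiperiodic functions $W_j(\tau,z,\vartheta)$ satisfying
$$(\xi_j\partial_\tau+\omega_j\partial_z)W_j=-\partial_\vartheta^{-1}\Pi_jF(W),\qquad W=\sum_{j=1}^4W_j(\tau,z,\theta_j).\tag{8}$$
The data are $W_j|_{\tau=0}=\eta\beta(z)\cos\vartheta$ for $j\le3$, and $W_4|_{\tau=0}=0$. We interpret (8) as integral equations along characteristics.

**Lemma 7.** *There is $\eta>0$ such that, for all large $N$, (8) has a continuous solution for $0\le\tau\le1$, supported in $0\le z\le10+4N^2$. For $z\ge10$ we have $W_1=W_2=W_3=0$. Moreover, $\|W_4(1,z,\cdot)\|_{L^2(\mathbb T)}\ge c$ on an interval $J\subset[10,10+4N^2]$ of length at least $cN^2$.*

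*Proof.* **The region $z\le10$.** Set $W_j=0$ for $z\le0$. Since $\xi_j+\omega_j=2$, characteristics in $[0,1]\times[0,10]$ have parameter length at most $11/2$. For small $\eta$, independent of $N$, contraction in the supremum norm gives a continuous solution on this rectangle, with
$$W_j=\eta\beta(z-\nu_j\tau)\cos\vartheta+O(\eta^p)\quad(j\le3),\qquad|W_4|+|\partial_\vartheta W_4|\lesssim\eta^p.\tag{9}$$

The iteration preserves the condition that $W_1=W_2=W_3=0$ for $z\ge1+9\tau$. Indeed, in that region $F(W)$ is then an antiperiodic function of $\theta_4$ alone, so $\Pi_jF(W)=0$ for $j\le3$. Backward characteristics with $j\le3$ stay in that region. In particular, only $W_4$ can be nonzero on $z=10$.

**The region $z\ge10$.** Set $W_1=W_2=W_3=0$. Along each fourth characteristic, (8) becomes
$$\dot w=-\partial_\vartheta^{-1}F(w).$$
This is a locally Lipschitz ODE on antiperiodic $C^1(\mathbb T)$ functions. It conserves $\int w_\vartheta^2$ and $\int|w|^{p+1}$, because
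$$\int w_\vartheta F(w)=0,\qquad\int F(w)\,\partial_\vartheta^{-1}F(w)=0.$$
The first conserved quantity bounds $\|w\|_\infty$. Thus the ODE has global solutions, and $|W_4|\le C$. Characteristics starting on $\{\tau=0,\ z\ge10\}$ carry the zero solution. This proves existence and the support statements.

**The coupling constant is positive.** Put $S=\cos\theta_1+\cos\theta_2+\cos\theta_3$ and $c_p=\int F(S)\cos\theta_4\,d\theta$. By evenness in each variable,
$$c_p=\int F(S)\cos\theta_1\cos\theta_2\cos\theta_3\,d\theta.$$
Let $\varsigma(x)=\pi^{-1}(1-x^2)_+^{1/2}$. Then $\int_{\mathbb T}g(\cos\vartheta)\cos\vartheta\,d\vartheta=-\int_{\mathbb R}g\varsigma'$. With $\varrho=\varsigma*\varsigma*\varsigma\in W^{3,1}(\mathbb R)$, this gives
$$c_p=-\int F\varrho'''=-\int F''\varrho'.$$
The function $\varrho$ is even and nonincreasing on $[0,\infty)$, being a convolution of such functions. Also $F''$ is locally integrable and has the sign of $x$. Hence $c_p>0$.

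**Creation of the fourth wave.** Let $a=\int W_4\sin\vartheta\,d\vartheta$, and let $\tau_0>0$ be small. For $\tau\le\tau_0$ and $0\le z\le10$, (8) and (9) give
$$(\xi_4\partial_\tau+\omega_4\partial_z)a=-\int F(W)\cos\theta_4\,d\theta=-\eta^p\big(c_p\beta(z)^p+O(\tau_0+\eta^{p-1})\big).$$
Let $\tau\in[\tau_0/2,\tau_0]$. For large $N$, the backward fourth characteristic from $(\tau,10)$ reaches $z=0$ at a positive time. Therefore
$$a(\tau,10)=-\frac{\eta^p}{\omega_4}\Big(c_p\int\beta^p+O(\tau_0+\eta^{p-1})\Big).$$
Fix $\tau_0$ and $\eta$ small, independently of $N$. Then $\|W_4(\tau,10,\cdot)\|_{L^{p+1}}\ge|a(\tau,10)|\ge c$.

By conservation, the same lower bound holds at time $1$ on
$$J=\{10+\nu_4(1-\tau):\ \tau_0/2\le\tau\le\tau_0\}.$$
Since $|W_4|\le C$, the $L^2$ lower bound follows. ∎

### 3.3. Estimates uniform in the boost

For functions of $(\tau,z,\theta)$, define
$$D_\tau=\partial_\tau+h^{-1}\omega\cdot\nabla_\theta,\qquad D_z=\partial_z+h^{-1}\xi\cdot\nabla_\theta,\qquad D_y=h^{-1}\kappa\cdot\nabla_\theta,$$
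$$P=h(\delta D_\tau^2+D_\tau D_z-D_y^2).$$
Under the substitution $\theta_j=\phi_j/h$, the operator $P$ becomes $hL_\delta$. Put
$$\|v\|_r=\|e^{-z}v\|_{H^r(\mathbb R\times\mathbb T^3)},\qquad\mathcal E_r[v]=h^2\big(\delta\|D_\tau v\|_r^2+\|D_zv\|_r^2+\|D_yv\|_r^2\big).$$

**Lemma 8.** *Let $0<h,\delta\le\frac14$ and $r\geq0$, and let $v$ be antiperiodic. For $0\le\tau\le1$,*
$$\mathcal E_r[v](\tau)\le C\mathcal E_r[v](0)+C\int_0^\tau\|Pv\|_r^2\,d\tau',\qquad\|v\|_r^2\le C_N\mathcal E_r[v].\tag{10}$$
*If $1<r<2$ and $0<\alpha<r-1$, then also*
$$\|e^{-z}v\|_{C^\alpha(\mathbb R\times\mathbb T^3)}^2\le C_{N,r,\alpha}\,\mathcal E_r[v].\tag{11}$$

*Proof.* Write $(v_0,v_1,v_2)=h(D_\tau v,D_zv,D_yv)$. Since the three derivatives commute,
$$2(v_0+v_1)Pv=D_\tau\mathfrak e+D_z\big((1-\delta)v_0^2+v_2^2\big)-2D_y\big(v_2(v_0+v_1)\big),$$
where
$$\mathfrak e=\delta v_0^2+2\delta v_0v_1+v_1^2+v_2^2\sim\delta v_0^2+v_1^2+v_2^2.$$
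Integration against $e^{-2z}\,dz\,d\theta$ gives
$$\frac d{d\tau}\int\mathfrak e\,e^{-2z}+\frac32\int v_0^2e^{-2z}\le\int\big(2|Pv|^2+v_0^2+v_1^2\big)e^{-2z}.$$
Absorb the $v_0^2$ term and apply Gronwall's inequality. This proves the first part of (10) for $r=0$. The general case follows because $e^z\langle\nabla_{z,\theta}\rangle^re^{-z}$ commutes with $D_\tau,D_z,D_y$. The second part of (10) follows from (7).

Let $\zeta$ be dual to $z$, and set
$$X=(h\zeta+\xi\cdot n,\ \kappa\cdot n),\qquad Y=(\zeta,\ \omega\cdot n).$$
By (7), $\mathcal E_r$ controls the squared $L^2$ norm of $\langle X\rangle\langle(\zeta,n)\rangle^r\widehat{e^{-z}v}$. By Cauchy–Schwarz, (11) reduces to a uniform bound for
$$\sum_n\int\langle X\rangle^{-2}\langle(\zeta,n)\rangle^{2\alpha-2r}\,d\zeta.$$
The summand varies by a bounded factor on unit cubes, so we may replace the sum by an integral. The map $(\zeta,n)\mapsto(X,Y)$ and its inverse are bounded uniformly in $h$. The expression is therefore at most a constant times
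$$\iint_{\mathbb R^2\times\mathbb R^2}\langle X\rangle^{-2}\langle(X,Y)\rangle^{2\alpha-2r}\,dY\,dX\lesssim\int_{\mathbb R^2}\langle X\rangle^{2\alpha-2r}\,dX<\infty.\qquad∎$$

The linear Cauchy problem for $P$ is solved by Fourier transforming $e^{-z}v$ in $(z,\theta)$, which gives an ODE in $\tau$. By (10) and density, the solution is continuous in the energy norm whenever the data have finite energy and the source is square integrable in $\|\cdot\|_r$.

Fix $1<r<\mu:=\min(p,2)$. We need the standard composition estimate
$$\|F(g)\|_{H^r}\le C_M\|g\|_{H^r}\qquad\text{if }\|g\|_\infty\le M.\tag{12}$$
To see it, note that $F'$ is $C^{\mu-1}$ on bounded sets. Hence centered second differences satisfy
$$|\Delta_a^2F(g)|\lesssim_M|\Delta_a^2g|+|\Delta_ag|^\mu+|\Delta_{-a}g|^\mu.$$
The difference characterization of Besov spaces then bounds the left side of (12) by $C_M\big(\|g\|_{H^r}+\|g\|^\mu_{B^{r/\mu}_{2\mu,2\mu}}\big)$. The Littlewood–Paley pieces $g_j$ satisfy
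$$\sum_j2^{2jr}\|g_j\|_{L^{2\mu}}^{2\mu}\lesssim M^{2\mu-2}\sum_j2^{2jr}\|g_j\|_{L^2}^2,$$
which proves (12).

### 3.4. Proof of Proposition 6

Fix $N$. Let $I=(-1,Z+1)$, and choose $\chi\in C_c^\infty(I)$ with $\chi=1$ on $[0,Z]$. Note that $\chi F(W)=F(W)$. Among antiperiodic functions, solve
$$PV=-\chi(z)F(V),\qquad V|_{\tau=0}=W|_{\tau=0},\qquad D_\tau V|_{\tau=0}=0.$$
By (10)–(12), the iteration map contracts for a short time on a ball for $\sup_\tau\mathcal E_r^{1/2}$, equipped with the metric $\sup_\tau\mathcal E_0^{1/2}$. The solution continues while $\mathcal E_r$ stays bounded.

Let $[0,\tau_1]\subset[0,1]$ be any interval on which $V$ exists and
$$|V|\le\|W\|_\infty+1\qquad\text{on }I\times\mathbb T^3.\tag{13}$$
The initial energy is bounded uniformly in $h$ and $\delta$. Apply (12) to a cutoff of $V$ supported in $I$, and then use (10) and Gronwall's inequality. This gives $\mathcal E_r[V]\le C_N$ on $[0,\tau_1]$. By (11), the functions $V(\tau)$ are equicontinuous on $I\times\mathbb T^3$, uniformly in $\tau,h,\delta$.

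**Convergence to the profile.** Given $\rho>0$, choose a real antiperiodic trigonometric polynomial
$$G^\rho=\sum_nG_n(\tau,z)e^{in\cdot\theta},\qquad\sup_\tau\|G^\rho-F(W)\|_0\le\rho,$$
whose coefficients are smooth and compactly supported in $z$. Let $W^\rho$ solve (8), with the same data, but with $G^\rho$ in place of $F(W)$. It is a trigonometric polynomial of the same kind, and integration along characteristics gives $\|W^\rho-W\|_0\le C_N\rho$. Put
$$V^\rho=W^\rho+h\sum_{q(n)\ne0}\frac{G_n}{q(n)}e^{in\cdot\theta}.$$
For fixed $n$, a fixed smooth coefficient $a$, and $\delta\le h^2$,
$$P(ae^{in\cdot\theta})=\Big(-\frac{q(n)}ha+i\big((\xi\cdot n)\partial_\tau+(\omega\cdot n)\partial_z\big)a+O(h)\Big)e^{in\cdot\theta}.$$
Together with (6), this shows that $\|PV^\rho+G^\rho\|_0\le C_{N,\rho}h$. Also $\mathcal E_0[V-V^\rho](0)\le C_{N,\rho}h^2$. By (13),
$$\|P(V-V^\rho)\|_0\le C_N\|V-V^\rho\|_0+C_N\rho+C_{N,\rho}h.$$
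Now (10) and Gronwall's inequality give
$$\sup_{[0,\tau_1]}\|V-W\|_0\le C_N\rho+C_{N,\rho}h.$$

Let $h\to0$ and then $\rho\to0$. By equicontinuity and the uniform continuity of $W$,
$$\sup_{[0,\tau_1]\times I\times\mathbb T^3}|V-W|\to0\qquad(h\to0),\tag{14}$$
uniformly in $\delta\le h^2$ and in $\tau_1$. For small $h$ this strictly improves (13). By continuity, we may therefore take $\tau_1=1$.

**Return to physical variables.** Set
$$U(\tau,z,y)=V(\tau,z,\phi_1/h,\phi_2/h,\phi_3/h),\qquad f=\eta\beta(z)\sum_{j=1}^3\cos\frac{\xi_jz+\kappa_jy}h.$$
Mollify $V$ in $(z,\theta)$, apply the chain rule, and pass to the locally uniform limit. This shows that $U$ is a continuous weak solution of $hL_\delta U=-\chi F(U)$ with data $(f,0)$. By Lemma 4 and (4), $U=0$ for $z\le0$. So the cutoff $\chi$ can be omitted throughout $z\le Z$.

Take $\ell=\pi h/\xi_4\le2\pi N^2h$. Translation by $\ell$ in $z$ shifts $\phi_4/h$ by $\pi$, and $\ell\to0$ as $h\to0$. By (14) and antiperiodicity, uniformly for $z\in J$,
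$$U(1,z+\ell,y)-U(1,z,y)=-2W_4(1,z,\phi_4/h)+o(1).$$
Averaging over the periods in $z$, the integral over $J$ of the square tends to $4\int_J\|W_4(1,z,\cdot)\|_{L^2}^2\,dz$, uniformly in $y$ and $\delta\le h^2$. By Lemma 7 this limit is at least $cN^2$. Fixing $h$ small proves (5). ∎

## 4. Proof of Theorem 1

Fix $\varepsilon>0$ and a large odd $N$, and take $h,f,Z,\ell$ from Proposition 6. Put
$$R=2\sqrt Z,\qquad\delta_0=\min(h^2,R^{-2}),\qquad A=(h\delta T^2)^{-1/(p-1)},$$
where $T$ and $\delta\le\delta_0$ will be chosen below. By (3), $AU$ solves (1) in $\{0\le\tau\le1,\ z\le Z\}$.

Write $x'=(x_2,\dots,x_d)$. Choose $\psi\in C_c^\infty(B(0,3))$ on $\mathbb R^{d-1}$, equal to $1$ on $B(0,2)$. Let $v$ be the global solution with
$$v(0,x)=A\,\psi\Big(\frac{x'}{R\sqrt\delta T}\Big)f(z,y),\qquad\partial_tv(0)=-\partial_1v(0).$$
For $0\le t\le T$, it is supported in $B(0,5T)$.

Consider a backward cone whose vertex has $t=T$, $z\le Z$ and $|x'|\le R\sqrt\delta T$. By (4), it lies in $\{z\le Z\}$, and every point of its base with $z>0$ has $|x'|\le2R\sqrt\delta T$. So the data of $v$ and $AU$ agree on the base. Lemma 4 gives
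$$v(T,x)=AU(1,z,y)\qquad\text{for }z\le Z,\ |x'|\le R\sqrt\delta T.\tag{15}$$

For $T\ll\varepsilon$, let $u$ be the sum of $n_*\sim(\varepsilon/T)^d$ translates of $v$, with centers in $B(0,\varepsilon/2)$ at mutual distance at least $12T$. Then $u$ is a solution on $[0,T]$ with data supported in $B(0,\varepsilon)$. Define
$$B^2=A^2\,\delta T\,(R\sqrt\delta T)^{d-1}(h\delta T)^{-2s}=C_{h,R}\,\delta^{2(s_{\rm conf}-s)}\,T^{2(s_c-s)}.$$

We have $|u(0)|\lesssim A$ and $|\nabla u(0)|\lesssim A/(h\delta T)$. The first inequality in (2) gives
$$\|u[0]\|_{\mathcal H^s}^2\lesssim n_*B^2.$$
Apply the second inequality in (2) to translation by $2\delta T\ell\lesssim N^2h\delta T$ in the $x_1$ direction. By (5) and (15),
$$\|u(T)\|_{H^s}^2\gtrsim N^{2-4s}\,n_*B^2.$$
The implicit constants in these two bounds are independent of $N,h,\delta,T$.

It remains to choose the parameters. At $\delta=\delta_0$,
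$$n_*B^2\sim_{N,\varepsilon}T^{-4/(p-1)-2s}\to\infty\qquad(T\to0).$$
Fix $T\ll\varepsilon$ for which this quantity exceeds $1$. Since $s<s_{\rm conf}$, we have $n_*B^2\to0$ as $\delta\to0$. By continuity, some $\delta\in(0,\delta_0)$ gives $n_*B^2=N^{2s-1}$. Then
$$\|u[0]\|_{\mathcal H^s}^2\lesssim N^{-(1-2s)},\qquad\|u(T)\|_{H^s}^2\gtrsim N^{1-2s}.$$
Since $s<s_{\rm conf}\le\frac12$, taking $N$ large and applying Lemma 5 proves the theorem. ∎

## 5. Integer powers

Write the equation as $\partial_t^2u-\Delta u=\iota u^k$, with $\iota=\pm1$ and $k\ge3$. We first work in two dimensions. With
$$A=(\delta T^2)^{-1/(k-1)},$$
the function $AU$ is a solution exactly when $L_\delta U=\iota U^k$.

For small $\delta$, put
$$\Lambda=\log(1/\delta),\qquad\lambda=\delta^{-1/(k-1)},\qquad M=\lceil\delta^{-1/2}/\lambda\rceil.$$
Then $\delta^{-1/2}\le M\lambda\le2\delta^{-1/2}$, and $M=1$ when $k=3$. Fix $g\in C_c^\infty((0,1)\times(-1,1))$ with $g\ge0$ and $\iint g^k=1$. Let
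$$f(z,y)=\sum_{j=0}^{M-1}g(z,y-j\lambda),\qquad\text{so that }\iint f^k=M.$$

**Proposition 9.** *There are $c_0,\tau_0\in(0,1)$ with the following property. If $\delta$ is small, $\eta>0$ and $\eta^{k(k-1)}\Lambda\le c_0$, then the solution of $L_\delta U=\iota U^k$ with data $(\eta f,0)$ is smooth for $0\le\tau\le1$, and*
$$\|U(\tau)^k-\eta^kf^k\|_{L^1_{z,y}}\le\tfrac1{10}M\eta^k\qquad(0\le\tau\le\tau_0).\tag{16}$$

*Proof.* **Support.** By (4), for $\tau\le1$ the solution is supported in
$$\Omega=\Big\{0\le z\le2/\delta,\ \min_{0\le j<M}|y-j\lambda|\le1+2\sqrt z\Big\}.$$
Put $m(z)=(1+z)^{-1/2}+\lambda^{-1}$, so that $1/m\sim\min(\sqrt{1+z},\lambda)$. For $0\le z\le2/\delta$, the slice $\Omega_z$ and any interval $I$ satisfy
$$|\Omega_z|\lesssim\frac M{m(z)},\qquad|\Omega_z\cap I|\lesssim\frac{1+|I|/\lambda}{m(z)},\qquad m(z)^{k-1}\lesssim\frac1{1+z}.\tag{17}$$
The first bound uses $\sqrt z\lesssim M\lambda$.

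**The Duhamel operator.** Poisson's formula gives the forward fundamental solution of $L_\delta$:
$$E=\pi^{-1}\big(4z(\tau-\delta z)-y^2\big)^{-1/2}$$
inside the cone (4), and $E=0$ outside. For $z>0$,
$$\int E\,dy=1_{\{z<\tau/\delta\}},\qquad K_\tau:=\int_0^\tau E\,d\tau'=\frac{(4z(\tau-\delta z)-y^2)_+^{1/2}}{2\pi z}\lesssim\sqrt{\frac\tau z}.\tag{18}$$
Write $\mathcal IG=E*(1_{\tau>0}G)$. Suppose that $|G|\le1_\Omega\,m(z)\gamma(z)$. Integrate first in time, using (18). Then integrate over $|y-y'|\le2\sqrt{z-z'}$, using (17). For $\tau\le1$ we obtain
$$|\mathcal IG|\lesssim\int_0^z\big((z-z')^{-1/2}+\lambda^{-1}\big)\gamma(z')\,dz'.$$
In particular, on $\Omega$,
$$|\mathcal IG|\lesssim\begin{cases}m&\text{if }\gamma=(1+z)^{-3/2},\\ \Lambda m&\text{if }\gamma=(1+z)^{-1}.\end{cases}\tag{19}$$

**The linear solution.** The free solution with data $(f,0)$ is $U_0=f+K_\tau*f_{yy}$. For $z\ge1$ and $|y-y'|\le1$, (18) gives
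$$|K_\tau(z,y)-K_\tau(z,y')|\lesssim z^{-3/4}.$$
Indeed, the difference is at most $Cz^{-1}|y^2-y'^2|^{1/2}$, and it vanishes unless $|y|\lesssim\sqrt z$. Since $\int g_{yy}\,dy=0$, this bound and (18) imply
$$|K_\tau*g_{yy}|\lesssim(1+z)^{-1/2}\min\big(\tau^{1/2},(1+z)^{-1/4}\big).$$
At most $C\sqrt{1+z}\,m(z)$ translates of $g$ contribute at any point. Hence $|U_0|\lesssim(1+z)^{-1/4}m$. Using (17) and $k\ge3$, we get
$$|U_0-f|\lesssim\tau^{1/2}m,\qquad|U_0|\lesssim m,\qquad|U_0|^{k-1}+f^{k-1}\lesssim(1+z)^{-3/2}.\tag{20}$$

**The nonlinear solution.** Write $U=\eta U_0+w$, so that $w=\iota\mathcal I(U^k)$. Let $X(\tau)$ be the supremum of $|w|/m$ up to time $\tau$. By (17), (19) and (20),
$$X\le C\eta^k+C\Lambda X^k.$$
Since $X(0)=0$, continuity gives $X\lesssim\eta^k$ if $c_0$ is small. Thus $U$ stays bounded and smooth up to $\tau=1$.

The same bounds give
$$|U^k-\eta^kf^k|\lesssim1_\Omega\,m\,\Big(\frac{\eta^k\tau^{1/2}+\eta^{2k-1}}{(1+z)^{3/2}}+\frac{\eta^{k^2}}{1+z}\Big).$$
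By (17), the integral of the right side is at most
$$CM\eta^k\big(\tau^{1/2}+\eta^{k-1}+\eta^{k(k-1)}\Lambda\big).$$
Choosing $\tau_0$ and $c_0$ small proves (16). ∎

### Proof of Theorem 3

Here $k=3$ and $M=1$. Choose $\eta$ so that $\eta^6\Lambda=c_0$, and let $u=AU$. By (2),
$$\|u[0]\|_{\mathcal H^{1/4}}^2\lesssim\eta^2A^2\delta^{3/2}T^2(\delta T)^{-1/2}=\eta^2T^{-1/2}.$$

Let $1\le z\le\tau_0/(2\delta)$. Then $\int U_0\,dy=\int f\,dy=0$. By (18),
$$\iota\int U(\tau_0,z,y)\,dy=\iint_{S_z}\int U(\tau',z',y)^3\,dy\,dz'\,d\tau',$$
where
$$S_z=\{0<\tau'<\tau_0,\ 0<z-z'<(\tau_0-\tau')/\delta\}.$$
This set contains $(0,\tau_0/2)\times(0,1)$. By (16), the integral is at least $(\frac12-\frac1{10})\tau_0\eta^3$. Since $|\Omega_z|\lesssim\sqrt z$, Cauchy–Schwarz gives
$$\int U(\tau_0,z,y)^2\,dy\gtrsim\eta^6z^{-1/2}.$$

The one-dimensional Hardy inequality states that $\int|x-a|^{-1/2}|v|^2\,dx\lesssim\|v\|_{\dot H^{1/4}(\mathbb R)}^2$. Apply it in $x_1$ at time $t=\tau_0T$, with $a=t$:
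$$\|u(t)\|_{H^{1/4}}^2\gtrsim T^{-1/2}\iint z^{-1/2}U(\tau_0)^2\,dy\,dz\gtrsim T^{-1/2}\eta^6\log\frac{\tau_0}{2\delta}\gtrsim T^{-1/2}.$$

Take $T=\eta^2$ and let $\delta\to0$, so that $\eta\to0$. The squared initial norm is $O(\eta)$, and the squared norm at time $\tau_0T$ is at least $c/\eta$. The time and the diameter of the support tend to zero. Lemma 5 completes the proof. ∎

### Proof of Theorem 2

We verify the hypothesis of Lemma 5. By monotonicity of Sobolev norms, we may assume $s\ge0$ and $\sigma\le0$. Fix $\varepsilon>0$; constants below may depend on it. Take $\eta=1/\Lambda$ and $T=\delta^a$, with $a>0$ small. Proposition 9 applies when $\delta$ is small.

**The case $d=2$.** Integrating the equation in space gives
$$\delta\frac{d^2}{d\tau^2}\iint U=\iota\iint U^k.$$
By (16), for small $\delta$,
$$\iota\iint U(\tau_0)\ge cM\eta^k/\delta-CM\eta\gtrsim M\eta^k/\delta.$$

For $0\le t\le T$, the solution $AU$ is supported in $B(0,5T)$. Let $u$ be the sum of $n_*\sim(\varepsilon/T)^2$ disjointly supported translates of it inside $B(0,\varepsilon/2)$. Since $AM\delta^{1/2}\sim T^{-2/(k-1)}$,
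$$\iota\int u(\tau_0T,x)\,dx\gtrsim\eta^kT^{-2/(k-1)}\to\infty\qquad(\delta\to0).\tag{21}$$
On the other hand, (2) gives
$$\|u[0]\|_{\mathcal H^s}^2\lesssim n_*A^2M\delta^{3/2}T^2(\delta T)^{-2s}\lesssim T^{-\frac4{k-1}-2s}\,\delta^{\frac{k-2}{k-1}-2s}.\tag{22}$$
The exponent of $\delta$ is positive, so the right side tends to zero if $a$ is small enough.

Test $u(\tau_0T)$ against a fixed bump function equal to $1$ on $B(0,\varepsilon)$. By (21), its $H^\sigma$ norm tends to infinity for every $\sigma$.

**The case $d\ge3$.** Write $x''=(x_3,\dots,x_d)$. Multiply the data by a fixed $\psi(x'')\in C_c^\infty(B(0,\varepsilon/2))$ equal to $1$ on $B(0,\varepsilon/4)$. The bound (22) persists. We must check that the solution exists up to time $T$, and it suffices to do so for one translate.

Let $\widetilde U(\tau,z,y,x'')$ be its rescaled solution. It is supported in $\Omega\times\mathbb R^{d-2}$. The function $\widetilde U-\eta f\psi$ has zero data and satisfies
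$$(L_\delta-\delta T^2\Delta_{x''})(\widetilde U-\eta f\psi)=\iota\widetilde U^k+\eta\big(f_{yy}\psi+\delta T^2f\Delta\psi\big).$$
Take the Fourier transform in $x''$. The fundamental solution becomes the two-dimensional Klein–Gordon kernel
$$E\cos\Big(|\xi''|\sqrt{t^2-x_1^2-x_2^2}\Big),$$
whose absolute value is at most $E$.

Let $Q(\tau,z,y)$ be the $\mathcal FL^1$ norm of $\widetilde U$ in $x''$. This norm is submultiplicative and dominates the supremum norm. By (19),
$$Q\le C_\psi\eta m+\mathcal I(Q^k).$$
Hence $X=\sup Q/m$ satisfies $X\le C_\psi\eta+C\Lambda X^k$. Since $\eta^{k-1}\Lambda\to0$, continuity gives $X\le2C_\psi\eta$ for small $\delta$. The solution therefore stays smooth up to time $T$.

By finite speed of propagation, the full solution agrees with the two-dimensional one on $|x''|\le\varepsilon/8$. Multiply the previous test function by a fixed nonnegative, nonzero bump supported in that ball. Then (21) again shows that every $H^\sigma$ norm tends to infinity. Lemma 5 completes the proof. ∎
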